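\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\J{\mathbf{J}}
\def\defeq{\mathrel{\mathop:}=}
\def\ip#1#2{\left\langle#1,#2\right\rangle}
\def\hl{\mathop{\mathrm{hl}}\nolimits}

\title[Lifting Chaplygin Hamilton--Jacobi Solutions]{Lifting Chaplygin Hamilton--Jacobi Solutions\\ via a Splitting of One-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

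\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Ohsawa, Fernandez, Bloch, and Zenkov that lifts solutions of the Hamilton--Jacobi equation of a Hamiltonized Chaplygin system to solutions of the nonholonomic Hamilton--Jacobi equation.
  We write the lifted one-form as a pull-back plus a combination of the constraint one-forms, and apply the product rule.
  The argument needs no Lie brackets, coordinates, or reduction theorems.
  The same splitting proves the version of the theorem for systems that are Hamiltonized after a second reduction.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Motivation}
Chaplygin~\cite{Ch2008} observed in 1911 that a change of time can make the reduced equations of a nonholonomic system Hamiltonian, and hence accessible to the classical Hamilton--Jacobi method.
Much later, \citet{IgLeMa2008} and \citet{OhBl2009} formulated a Hamilton--Jacobi theory for the unreduced system.
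Its unknown is a one-form $\gamma$ on the configuration manifold $Q$, with values in the constrained momentum space $\M$, and its equations are
\begin{equation}
  \label{eq:NHHJ}
  H \circ \gamma = E,
  \qquad
  d\gamma|_{\D\times\D} = 0.
\end{equation}
Here $H$ is the Hamiltonian, $E$ is a constant, and $\D$ is the constraint distribution.

\citet{OhFeBlZe2011} connected the two theories.
Their main theorem says that, under a condition on the multiplier $f$ that changes the time, every solution $\bar{W}$ of the Hamilton--Jacobi equation of the Hamiltonized system gives a solution of Eq.~\eqref{eq:NHHJ}, namely the horizontal lift of $d\bar{W}/f$.
The purpose of this paper is to simplify the proof.

\subsection{Vector Fields vs.~One-Forms}
All the work lies in the condition on $d\gamma$.
The proof in \cite{OhFeBlZe2011} expands $d\gamma(Y^{\rm h},Z^{\rm h})$, for horizontal vector fields $Y^{\rm h}$ and $Z^{\rm h}$, into two directional derivatives and a Lie bracket term.
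It then finds the horizontal and vertical parts of the bracket, cancels the former against the second derivatives of $\bar{W}$, and expresses the latter through the curvature.
The version with a second reduction takes two further calculations of this kind and an appendix on a second horizontal lift.

Other work offers related routes.
\citet[Section~V]{LeOhSo2012} lift solutions of a reduced Hamilton--Jacobi equation in the setting of degenerate Lagrangians.
\citet[Theorem~4.12]{LeMaMa2010} relate solutions through morphisms of skew-symmetric algebroids; to use this here one must also identify the reduced bracket with the momentum--curvature term, as in \citet{GaMa2020}.
One can also start from the formula for the reduced almost symplectic form and pull it back to $Q$.
That formula is obtained on phase space, with moving frames in \cite{KoRiEh2002,EhKoMoRi2004} and with local trivializations and Lie brackets in \cite{HoGa2009}, and it already contains the calculation in question.

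We stay on $Q$ and decompose $\gamma$ itself \emph{before} differentiating it.
The decomposition is a pointwise statement of linear algebra, and after it only the product rule and $d^{2} = 0$ are needed.
Thus the bracket calculation is avoided, and no algebroid or reduced symplectic structure has to be constructed in its place.

\subsection{Main Results}
We prove the main theorem of \cite{OhFeBlZe2011}, Theorem~4.1 there, and its extension, Theorem~7.1 there, with the original hypotheses and conclusions.
They are Theorems~\ref{thm:main} and \ref{thm:second} below, and both follow from the splitting in Eq.~\eqref{eq:splitting}.
No result of \cite{OhFeBlZe2011} is assumed.

Our contribution is only this proof, and its ingredients have precedents.
Splitting covectors by a connection is standard in cotangent bundle reduction~\cite{We1978,MaMiOrPeRa2007}.
The idea of expanding a one-form in an adapted coframe and then differentiating is applied to the canonical one-form of $T^{*}Q$ by \citet{KoRiEh2002} and \citet{EhKoMoRi2004}; this is the earlier work closest to our method.
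One-forms that are exact up to a combination of the constraints occur in older nonholonomic Hamilton--Jacobi theories (see the discussion in \cite[Section~4]{IgLeMa2008}).
Finally, Eq.~\eqref{eq:dsplitting} appears in the proof of \cite[Theorem~7.1]{OhFeBlZe2011} as the outcome of the bracket calculation.

\subsection{Outline}
Section~\ref{sec:setup} collects the definitions needed to state the theorem.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:examples} gives two examples.
Section~\ref{sec:second} treats the second reduction.

\section{Chaplygin Systems}
\label{sec:setup}
\subsection{Horizontal Lifts and the Reduced System}
We keep the notation and sign conventions of \cite{OhFeBlZe2011}.
All objects are smooth.
Let $Q$ carry a Riemannian metric $g$, a potential $V$, and a distribution $\D$.
Set $H(p) \defeq \frac{1}{2} g^{-1}(p,p) + V(q)$ for $p \in T^{*}_{q}Q$, and $\M \defeq g^{\flat}(\D)$.

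\begin{definition}[Chaplygin Systems]
  These data form a \emph{Chaplygin system} if they are preserved by a free and proper action of a Lie group $G$ and $\D$ is complementary to the orbits:
  \begin{equation}
    \label{eq:complement}
    T_{q}Q = \D_{q} \oplus \{ \xi_{Q}(q) \mid \xi \in \mathfrak{g} \}
    \quad\text{for all } q \in Q.
  \end{equation}
\end{definition}

Write $\pi: Q \to \bar{Q} \defeq Q/G$ and $\bar{q} \defeq \pi(q)$.
The connection $\A: TQ \to \mathfrak{g}$ and the momentum map $\J: T^{*}Q \to \mathfrak{g}^{*}$ are defined by
\begin{equation}
  \label{eq:AJ}
  \A|_{\D} = 0,
  \qquad
  \A(\xi_{Q}) = \xi,
  \qquad
  \ip{\J(p)}{\xi} = \ip{p}{\xi_{Q}(q)}.
\end{equation}
For $v \in T_{\bar{q}}\bar{Q}$, let $v^{\rm h} \in \D_{q}$ be the vector that projects to $v$.
The reduced metric $\bar{g}$, the horizontal lift $\hl^{\M}_{q}: T^{*}_{\bar{q}}\bar{Q} \to \M_{q}$, and the reduced Hamiltonian $\bar{H}$ are defined by
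\begin{equation}
  \label{eq:hl}
  \bar{g}(u,v) \defeq g(u^{\rm h},v^{\rm h}),
  \qquad
  \hl^{\M}_{q}\bigl(\bar{g}^{\flat}(u)\bigr) \defeq g^{\flat}(u^{\rm h}),
  \qquad
  \bar{H} \defeq H \circ \hl^{\M}_{q}.
\end{equation}
On horizontal vectors the curvature of $\A$ is, by definition, $d\A$.
Pairing it with the momentum gives a two-form $\Xi$ on $T^{*}\bar{Q}$:
\begin{equation}
  \label{eq:Xi}
  \Xi_{\alpha}(\mathcal{Y},\mathcal{Z})
  \defeq \ip{ \J\bigl(\hl^{\M}_{q}(\alpha)\bigr) }{ d\A(v^{\rm h},w^{\rm h}) },
\end{equation}
where $\alpha \in T^{*}_{\bar{q}}\bar{Q}$, and $v, w \in T_{\bar{q}}\bar{Q}$ are the projections of $\mathcal{Y}, \mathcal{Z} \in T_{\alpha}T^{*}\bar{Q}$.
By equivariance, $\bar{g}$, $\bar{H}$, and $\Xi$ do not depend on the choice of $q$ over $\bar{q}$.

Let $\bar{\Theta}$ be the canonical one-form, $\bar{\Theta}_{\alpha}(\mathcal{Y}) \defeq \ip{\alpha}{v}$, and let $\bar{\Omega} \defeq -d\bar{\Theta}$.
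Note that $\bar{\gamma}^{*}\bar{\Theta} = \bar{\gamma}$ for every one-form $\bar{\gamma}: \bar{Q} \to T^{*}\bar{Q}$.
The reduced system is the vector field $\bar{X}$ defined by $i_{\bar{X}}(\bar{\Omega} - \Xi) = d\bar{H}$.

\subsection{The Chaplygin Hamiltonization}
Let $f$ be a nowhere-vanishing function on $\bar{Q}$, regarded also as a function on $T^{*}\bar{Q}$.
Let $\Psi_{f}(\alpha) \defeq f\alpha$, and define the rescaled vector field and Hamiltonian by
\begin{equation*}
  \bar{X}_{\rm C} \defeq \Psi_{1/f}^{*}(\bar{X}/f),
  \qquad
  \bar{H}_{\rm C} \defeq \bar{H} \circ \Psi_{1/f}.
\end{equation*}
The hypothesis of the main theorem is
\begin{equation}
  \label{eq:f}
  df \wedge \bar{\Theta} = f\,\Xi,
\end{equation}
a condition that goes back to \citet{St1989} and \citet{CaCoLeMa2002}.
The statement of the theorem in \cite{OhFeBlZe2011} recalls the following known consequence.
We prove it for completeness; the lifting argument does not use it.

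\begin{proposition}[Hamiltonization]
  \label{prop:Ham}
  Equation~\eqref{eq:f} implies $i_{\bar{X}_{\rm C}}\bar{\Omega} = d\bar{H}_{\rm C}$.
\end{proposition}

\begin{proof}
  Since $\Psi_{f}^{*}\bar{\Theta} = f\bar{\Theta}$, we have $\Psi_{f}^{*}\bar{\Omega} = f\bar{\Omega} - df \wedge \bar{\Theta} = f(\bar{\Omega} - \Xi)$.
  Hence $i_{\bar{X}/f}\Psi_{f}^{*}\bar{\Omega} = d\bar{H}$.
  Now apply $\Psi_{1/f}^{*}$.
\end{proof}

\section{Nonholonomic Hamilton--Jacobi Theory via a Splitting of One-Forms}
\label{sec:proof}
\subsection{The Splitting}
The \emph{lift} of a one-form $\bar{\gamma}$ on $\bar{Q}$ is the one-form $\gamma: Q \to \M$ given by $\gamma(q) \defeq \hl^{\M}_{q}(\bar{\gamma}(\bar{q}))$.

\begin{lemma}
  \label{lem:splitting}
  The lift $\gamma$ of any one-form $\bar{\gamma}$ satisfies
  \begin{align}
    \label{eq:splitting}
    \gamma &= \pi^{*}\bar{\gamma} + \ip{\J \circ \gamma}{\A},
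    \\
    \label{eq:dsplitting}
    d\gamma &= \pi^{*}( d\bar{\gamma} + \bar{\gamma}^{*}\Xi ) \quad\text{on } \D \times \D.
  \end{align}
\end{lemma}

\begin{proof}
  We check Eq.~\eqref{eq:splitting} on each summand in Eq.~\eqref{eq:complement}.
  On $\xi_{Q}$, both sides equal $\ip{\J \circ \gamma}{\xi}$ by Eq.~\eqref{eq:AJ}.
  On $v^{\rm h}$, if $\bar{\gamma}(\bar{q}) = \bar{g}^{\flat}(u)$, the two sides are $g(u^{\rm h},v^{\rm h})$ and $\bar{g}(u,v)$, which agree by Eq.~\eqref{eq:hl}.

  Write $\ip{\J \circ \gamma}{\A} = J_{a}\A^{a}$, summed over a basis of $\mathfrak{g}$, and differentiate Eq.~\eqref{eq:splitting}:
  \begin{equation*}
    d\gamma = \pi^{*}d\bar{\gamma} + dJ_{a} \wedge \A^{a} + J_{a}\,d\A^{a}.
  \end{equation*}
  On $\D \times \D$ the middle term vanishes because $\A|_{\D} = 0$, and the last term is $\pi^{*}\bar{\gamma}^{*}\Xi$ by the definition~\eqref{eq:Xi}.
\end{proof}

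\subsection{From the Chaplygin H--J Equation to the Nonholonomic H--J Equation}
The main theorem now follows from one more use of the product rule.

\begin{theorem}[{\citet[Theorem~4.1]{OhFeBlZe2011}}]
  \label{thm:main}
  Let $f$ be a nowhere-vanishing function on $\bar{Q}$ satisfying Eq.~\eqref{eq:f}, and let $\bar{W}: \bar{Q} \to \R$ solve the Chaplygin Hamilton--Jacobi equation $\bar{H}_{\rm C} \circ d\bar{W} = E$.
  Then the lift $\gamma: Q \to \M$ of $\bar{\gamma} \defeq d\bar{W}/f$ satisfies $H \circ \gamma = E$ and $d\gamma|_{\D\times\D} = 0$.
\end{theorem}

\begin{proof}
  By the definitions, $H \circ \gamma = \bar{H} \circ \bar{\gamma} \circ \pi = \bar{H}_{\rm C} \circ d\bar{W} \circ \pi = E$.
  Pulling back Eq.~\eqref{eq:f} by $\bar{\gamma}$ gives $df \wedge \bar{\gamma} = f\,\bar{\gamma}^{*}\Xi$, and so
  \begin{equation}
    \label{eq:closed}
    f\,( d\bar{\gamma} + \bar{\gamma}^{*}\Xi ) = f\,d\bar{\gamma} + df \wedge \bar{\gamma} = d(f\bar{\gamma}).
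  \end{equation}
  The right-hand side is $dd\bar{W} = 0$, and hence $d\gamma|_{\D\times\D} = 0$ by Eq.~\eqref{eq:dsplitting}.
\end{proof}

\begin{remark}
  Given Eq.~\eqref{eq:f}, the identity~\eqref{eq:closed} holds for every one-form $\bar{\gamma}$.
  Since $T\pi$ maps $\D$ onto $T\bar{Q}$, the lift of $\bar{\gamma}$ satisfies $d\gamma|_{\D\times\D} = 0$ if and only if $f\bar{\gamma}$ is closed.
  By the Poincar\'e lemma, every lift that solves Eq.~\eqref{eq:NHHJ} therefore arises, locally on $\bar{Q}$, from Theorem~\ref{thm:main}.
\end{remark}

\section{Examples}
\label{sec:examples}
\begin{example}[The knife edge; see {\cite[Example~5.2]{OhFeBlZe2011}}]
  Here $Q$ has coordinates $(\varphi,x,y)$ with $0 < \varphi < \pi/2$, the group $\R$ translates $y$, the connection is $\A = dy - \tan\varphi\,dx$, and $f = \cos\varphi$.
  The separated solutions have the form $d\bar{W} = c\cos\varphi\,d\varphi + P(x)\,dx$ with $c$ constant.
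  The lift and its splitting are
  \begin{equation*}
    \gamma = c\,d\varphi + P\,(\cos\varphi\,dx + \sin\varphi\,dy)
    = (c\,d\varphi + P\sec\varphi\,dx) + P\sin\varphi\;\A.
  \end{equation*}
  The first summand on the right has differential $P\sin\varphi\sec^{2}\varphi\,d\varphi \wedge dx$, which cancels $P\sin\varphi\,d\A$.
  This leaves $d\gamma = d(P\sin\varphi) \wedge \A$, which vanishes on $\D \times \D$.
\end{example}

\begin{example}[Hamiltonization alone is not enough]
  Let $Q = \R^{3} \times \R^{3} = \{(x,z)\}$ with $G = \R^{3}$ translating $z$, and take
  \begin{equation*}
    \A = dz + \tfrac{1}{2}\,x \times dx,
    \qquad
    g = |dx + \A|^{2} + |\A|^{2},
    \qquad
    V = 0.
  \end{equation*}
  Then $\bar{H} = |p|^{2}/2$ and $\J(\hl^{\M}_{q}(p)) = p$, so Eq.~\eqref{eq:Xi} reads $\Xi_{p}(\mathcal{Y},\mathcal{Z}) = p \cdot (v \times w)$.
  The Hamiltonian vector field $p \cdot \partial/\partial x$ of $\bar{H}$ lies in the kernel of $\Xi$, and thus equals $\bar{X}$.
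  So the reduced system is Hamiltonian with $f = 1$, although Eq.~\eqref{eq:f} fails.
  The function $\bar{W} = x^{1}$ solves $\bar{H} \circ d\bar{W} = 1/2$.
  However, Eq.~\eqref{eq:splitting} gives $\gamma = dx^{1} + \A^{1}$, and $d\gamma = dx^{2} \wedge dx^{3}$ does not vanish on $\D \times \D$.
  Hence Eq.~\eqref{eq:f} in Theorem~\ref{thm:main} cannot be replaced by the conclusion of Proposition~\ref{prop:Ham}.
\end{example}

\section{Nonholonomic H--J Theory after Second Reduction}
\label{sec:second}
\subsection{The Further-Reduced System}
We recall the setting of \cite[Sections~6 and 7]{OhFeBlZe2011}.
A Lie group $K$ acts freely and properly on $\bar{Q}$, with quotient $\bar{\pi}: \bar{Q} \to \tilde{Q}$ and momentum map $\J_{K}: T^{*}\bar{Q} \to \mathfrak{k}^{*}$.
The action preserves $\bar{H}$, and hence $\bar{g}$.
Let $\A_{K}$ be the mechanical connection, whose horizontal spaces are $\bar{g}$-orthogonal to the $K$-orbits.
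The lift $\hl^{\bar{\M}}$ is defined as in Eq.~\eqref{eq:hl}, with $(\bar{Q},\bar{g},\A_{K})$ in place of $(Q,g,\A)$.

Let $\mu \in \mathfrak{k}^{*}$ be fixed by the coadjoint action, and let $i_{\mu}$ be the inclusion of $\J_{K}^{-1}(\mu)$ in $T^{*}\bar{Q}$.
The one-form $\alpha_{\mu} \defeq \ip{\mu}{\A_{K}}$ takes values in $\J_{K}^{-1}(\mu)$.
So, for $p \in \J_{K}^{-1}(\mu)$ over $\bar{q}$, the covector $p - \alpha_{\mu}(\bar{q})$ vanishes on the tangent space to the orbit, and the formula
\begin{equation}
  \label{eq:rho}
  p = \rho(p) \circ T_{\bar{q}}\bar{\pi} + \alpha_{\mu}(\bar{q})
\end{equation}
defines a surjective submersion $\rho: \J_{K}^{-1}(\mu) \to T^{*}\tilde{Q}$.
This is the map $\varphi_{\mu} \circ \pi_{\mu}$ of \cite{OhFeBlZe2011}.

The further-reduced system consists of a function $\tilde{H}_{\mu}$ and a two-form $\tilde{\Xi}_{\mu}$ on $T^{*}\tilde{Q}$, and a two-form $\beta_{\mu}$ on $\tilde{Q}$, defined by\footnote{The remaining assumption is that $i_{\mu}^{*}\Xi$ descends to the quotient, that is, it is $K$-invariant and vanishes when contracted with the infinitesimal generators. This is presupposed in \cite[Theorem~7.1]{OhFeBlZe2011}, whose hypothesis is written in terms of $\tilde{\Xi}_{\mu}$.}
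\begin{equation}
  \label{eq:reduced}
  \tilde{H}_{\mu} \circ \rho = \bar{H} \circ i_{\mu},
  \qquad
  \rho^{*}\tilde{\Xi}_{\mu} = i_{\mu}^{*}\Xi,
  \qquad
  \bar{\pi}^{*}\beta_{\mu} = d\alpha_{\mu}.
\end{equation}
Let $B^{K}_{\mu}$ be the pull-back of $\beta_{\mu}$ to $T^{*}\tilde{Q}$, and let $\tilde{\Theta}$, $\tilde{\Omega}$, and $\tilde{\Psi}$ be the analogues on $T^{*}\tilde{Q}$ of $\bar{\Theta}$, $\bar{\Omega}$, and $\Psi$.
The dynamics is defined by $i_{\tilde{X}_{\mu}}(\tilde{\Omega} - B^{K}_{\mu} - \tilde{\Xi}_{\mu}) = d\tilde{H}_{\mu}$.
For a nowhere-vanishing function $f_{\mu}$ on $\tilde{Q}$, set $\tilde{X}^{\mu}_{\rm C} \defeq \tilde{\Psi}_{1/f_{\mu}}^{*}(\tilde{X}_{\mu}/f_{\mu})$ and $\tilde{H}^{\mu}_{\rm C} \defeq \tilde{H}_{\mu} \circ \tilde{\Psi}_{1/f_{\mu}}$.

\subsection{Lifting Solutions after Second Reduction}
For the mechanical connection the splitting has no momentum term, so the additional lift is an ordinary pull-back and commutes with $d$.

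\begin{theorem}[{\citet[Theorem~7.1]{OhFeBlZe2011}}]
  \label{thm:second}
  Let $f_{\mu}$ be a nowhere-vanishing function on $\tilde{Q}$ satisfying
  \begin{equation}
    \label{eq:fmu}
    df_{\mu} \wedge \tilde{\Theta} = f_{\mu}^{2}\,\bigl( B^{K}_{\mu} + \tilde{\Psi}_{1/f_{\mu}}^{*}\tilde{\Xi}_{\mu} \bigr),
  \end{equation}
  and let $\tilde{W}^{\mu}: \tilde{Q} \to \R$ solve $\tilde{H}^{\mu}_{\rm C} \circ d\tilde{W}^{\mu} = E$.
  Put
  \begin{equation*}
    \sigma \defeq d\tilde{W}^{\mu}/f_{\mu},
    \qquad
    \bar{\gamma}_{\mu}(\bar{q}) \defeq \hl^{\bar{\M}}_{\bar{q}}\bigl(\sigma(\bar{\pi}(\bar{q}))\bigr) + \alpha_{\mu}(\bar{q}).
  \end{equation*}
  Then the lift $\gamma: Q \to \M$ of $\bar{\gamma}_{\mu}$ satisfies $H \circ \gamma = E$ and $d\gamma|_{\D\times\D} = 0$.
\end{theorem}

\begin{remark}
  The original statement also recalls that $i_{\tilde{X}^{\mu}_{\rm C}}\tilde{\Omega} = d\tilde{H}^{\mu}_{\rm C}$.
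  To see this, apply $\tilde{\Psi}_{f_{\mu}}^{*}$ to Eq.~\eqref{eq:fmu} and divide by $f_{\mu}$, which gives $df_{\mu} \wedge \tilde{\Theta} = f_{\mu}(B^{K}_{\mu} + \tilde{\Xi}_{\mu})$.
  The proof of Proposition~\ref{prop:Ham} then applies with $B^{K}_{\mu} + \tilde{\Xi}_{\mu}$ in place of $\Xi$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
  Since $\ker\A_{K}$ is orthogonal to the $K$-orbits, we have $\J_{K} \circ \hl^{\bar{\M}} = 0$.
  Thus Eq.~\eqref{eq:splitting}, applied to $(\bar{Q},\bar{g},\A_{K})$, gives
  \begin{equation*}
    \bar{\gamma}_{\mu} = \bar{\pi}^{*}\sigma + \alpha_{\mu}.
  \end{equation*}
  So $\bar{\gamma}_{\mu}$ takes values in $\J_{K}^{-1}(\mu)$, and $\rho \circ \bar{\gamma}_{\mu} = \sigma \circ \bar{\pi}$ by Eq.~\eqref{eq:rho}.
  The definitions~\eqref{eq:reduced} now give
  \begin{equation*}
    \bar{H} \circ \bar{\gamma}_{\mu} = \tilde{H}_{\mu} \circ \sigma \circ \bar{\pi} = E,
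    \qquad
    d\bar{\gamma}_{\mu} + \bar{\gamma}_{\mu}^{*}\Xi = \bar{\pi}^{*}\bigl( d\sigma + \beta_{\mu} + \sigma^{*}\tilde{\Xi}_{\mu} \bigr).
  \end{equation*}
  The first identity says that $H \circ \gamma = E$.
  In the second, the right-hand side vanishes, because pulling back Eq.~\eqref{eq:fmu} by $d\tilde{W}^{\mu}$ yields
  \begin{equation*}
    \beta_{\mu} + \sigma^{*}\tilde{\Xi}_{\mu} = f_{\mu}^{-2}\,df_{\mu} \wedge d\tilde{W}^{\mu} = -d\sigma.
  \end{equation*}
  Hence $d\gamma|_{\D\times\D} = 0$ by Eq.~\eqref{eq:dsplitting}.
\end{proof}

\section{Conclusion and Future Work}
Both lifting theorems of \cite{OhFeBlZe2011} come from the fact that a horizontal lift differs from a pull-back by the term $\ip{\J \circ \gamma}{\A}$.
For the constraint connection, the differential of this term on $\D$ produces $\Xi$; for the mechanical connection, the term is zero.
We have not considered systems whose constraint distribution meets the tangent spaces to the orbits nontrivially.
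It would be interesting to know whether a similar splitting relates the two Hamilton--Jacobi equations in that case.

\end{document}
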